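\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\mf}[1]{\mathbf{#1}}

\begin{document}

\title[A short existence proof for Schr\"odinger systems]{A short proof of the existence of least energy solutions for Schr\"odinger systems with mixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Soave and Tavares on Nehari-type minimizers for the system
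\[
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i\quad\text{in }\Omega\subset\R^N,\qquad i=1,\dots,d,\quad N=2,3,
\]
when the components form groups which compete or cooperate weakly with one another. We minimize the norm under Nehari inequalities, and show by one estimate that all the Lagrange multipliers are equal. This yields the Nehari identities and the system at once. The proof allows a larger coupling between groups than the original one, and needs no sign condition inside the groups.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of T.-C. Lin and J. Wei \cite{LinWei}, a basic question about the system
\begin{equation}\label{system}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i&\text{in }\Omega\subset\R^N,\\
u_i\in H^1_0(\Omega),
\end{cases}
\qquad i=1,\dots,d,\quad \beta_{ij}=\beta_{ji},
\end{equation}
has been whether it has a \emph{least energy positive solution}. This is a solution whose components are all positive, and which minimizes
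\[
J(\mf u):=\frac12\sum_{i=1}^d\int_\Omega\big(|\nabla u_i|^2+\lambda_iu_i^2\big)-\frac14\sum_{i,j=1}^d\beta_{ij}\int_\Omega u_i^2u_j^2
\]
among all such solutions. To keep components from vanishing one usually imposes several Nehari constraints together. These are awkward to handle when \emph{cooperation} ($\beta_{ij}>0$) and \emph{competition} ($\beta_{ij}<0$) both occur, because rescaling one component pushes the other constraints in different directions. N. Soave and H. Tavares \cite[Theorem 1.2]{ST} proved a general existence theorem in this setting, on which their positivity and symmetry results rest. The purpose of this note is to prove that theorem more simply.

\subsection{Known results}
For two equations we refer to \cite{AC,LinWei,Sirakov}, and for early results with mixed couplings to \cite{SatoWang,Soave}. The proofs closest to our subject follow three routes.
\begin{itemize}
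\item \emph{Projection.} Soave \cite{Soave} divides the components into groups, and projects the weak limit of a minimizing sequence back onto the Nehari set. He minimizes over the part of that set where an interaction matrix is diagonally dominant, and his bound on the couplings between groups depends on those inside the groups.
\item \emph{Ekeland's principle.} Soave and Tavares \cite[Section 2]{ST} remove both restrictions. They prove diagonal dominance at low energy, deduce from \cite{Soave} that the Nehari set is there a manifold and a natural constraint, and verify a constrained Palais--Smale condition. This scheme has been adapted to critical growth in \cite{TY} and to $K$-wise interactions in \cite{GS}.
\item \emph{Reduction.} M. Clapp and A. Pistoia \cite{CP} treat general powers, but no cooperation between groups. They pass to a functional on an open subset of a product of spheres, and apply Ekeland's principle to it.
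\end{itemize}

We shall instead relax the Nehari identities to inequalities. This idea is not new. To our knowledge it goes back, together with the use of multipliers to recover the identities, to the treatment in \cite[Theorem 2]{LinWei} of small positive couplings with $(\beta_{ij})$ positive definite. The relaxed set appears in \cite{ST} as a container for weak limits, and is used for minimization in the case of a single group in \cite[Lemma 5.2]{ST}. In \cite[Section 5.1]{FGS}, Kuhn--Tucker conditions are applied to a relaxed algebraic problem, again under weak cooperation. Our contribution is Lemma \ref{lem:multipliers}, which makes the relaxation work under a one-sided bound on the couplings between groups. With it we need no projection, no manifold structure, no definiteness of matrices and no Palais--Smale sequences.

\subsection{Main results: existence}
Throughout, $N\in\{2,3\}$, $d\ge2$, $\beta_{ii}>0$ for every $i$, and we are in one of two settings:
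\begin{itemize}
\item $\Omega$ is a bounded domain with first Dirichlet eigenvalue $\mu_1(\Omega)$, all $\lambda_i>-\mu_1(\Omega)$, and $X:=H^1_0(\Omega)$;
\item $\Omega=\R^N$, all $\lambda_i>0$, and $X:=H^1_{\rm rad}(\R^N)$.
\end{itemize}
In both, $X$ embeds compactly in $L^4(\Omega)$ (see \cite{Strauss} for the second). In the second, least energy is understood among radial solutions. We write $\HH:=X^d$, denote the $L^4$ norm by $|\cdot|_4$, and set
\[
\|u\|_i^2:=\int_\Omega\big(|\nabla u|^2+\lambda_iu^2\big),\qquad
\|\mf u\|^2:=\sum_{i=1}^d\|u_i\|_i^2,\qquad
S_i:=\inf_{u\in X\setminus\{0\}}\frac{\|u\|_i^2}{|u|_4^2},\qquad S:=\min_iS_i>0.
\]

Fix a partition of $\{1,\dots,d\}$ into nonempty groups $I_1,\dots,I_m$, where $1\le m\le d$. As in \cite{Soave,ST}, $\Kcal_1$ is the set of pairs of distinct indices in the same group, and $\Kcal_2$ the set of pairs of indices in different groups. For $h,k=1,\dots,m$ let
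\[
n_h(\mf u):=\sum_{i\in I_h}\|u_i\|_i^2,\qquad
M_{hk}(\mf u):=\sum_{(i,j)\in I_h\times I_k}\beta_{ij}\int_\Omega u_i^2u_j^2,\qquad
G_h:=n_h-\sum_{k=1}^mM_{hk}.
\]
Thus $M_{hk}=M_{kh}$ and $G_h(\mf u)=\sum_{i\in I_h}\partial_iJ(\mf u)u_i$. The Nehari-type set and its level are
\[
\Ncal:=\{\mf u\in\HH:\ n_h(\mf u)>0\text{ and }G_h(\mf u)=0\text{ for every }h\},\qquad c:=\inf_{\Ncal}J.
\]

\begin{theorem}\label{thm:main}
There is a constant $K>0$, determined by $\Omega$ and the numbers $\lambda_i,\beta_{ii}$ alone, with the following property. If
\[
\beta_{ij}<K\qquad\text{for every }(i,j)\in\Kcal_2,
\]
then $c$ is achieved by a nonnegative element of $\Ncal$. Every minimizer solves \eqref{system}, and each of its components is identically zero, positive, or negative in $\Omega$.
\end{theorem}

This is \cite[Theorem 1.2]{ST} without its hypothesis that $\beta_{ij}\ge0$ on $\Kcal_1$. Since $J$ and $\Ncal$ are invariant under $u_i\mapsto-u_i$, the nonnegativity of all minimizers stated there has to be read up to these changes of sign, as above. Every positive solution in $\HH$ lies in $\Ncal$, so for $m=d$ one obtains a least energy positive solution \cite[Corollary 1.3]{ST}.

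We deduce Theorem \ref{thm:main} from a statement about the relaxed problem
\[
\Nt:=\{\mf u\in\HH:\ n_h(\mf u)>0\text{ and }G_h(\mf u)\le0\text{ for every }h\},\qquad
\Lambda:=\inf_{\mf u\in\Nt}\|\mf u\|^2.
\]
The function \eqref{test} below shows that $\Lambda$ is always finite. The cooperation between groups is measured by
\[
\kappa:=S^{-2}\max\big(\{0\}\cup\{\beta_{ij}:(i,j)\in\Kcal_2\}\big).
\]

\begin{theorem}\label{thm:relaxed}
If $\kappa\Lambda<1$, then the conclusions of Theorem \ref{thm:main} hold. Moreover $4c=\Lambda$, and the minimizers of $J$ on $\Ncal$ are exactly the elements of least norm in $\Nt$.
\end{theorem}

The hypothesis cannot be weakened to $\kappa\Lambda\le1$, see Remark \ref{rem:sharp}. The last assertion also shortens the proofs of two further results of \cite{ST}, because competitors no longer have to be brought back to $\Ncal$. The first is \cite[Theorem 1.4]{ST}.

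\begin{corollary}\label{cor:positive}
Let $\kappa\Lambda<1$. Suppose that $\beta_{ij}$ is constant on $\Kcal_2$ and that, for every $h$, $\lambda_i$ is constant on $I_h$ and $\beta_{ij}=\beta_h>\max_{l\in I_h}\beta_{ll}$ for all distinct $i,j\in I_h$. Then every nonnegative minimizer for $c$ is a least energy positive solution of \eqref{system}.
\end{corollary}

\subsection{Main results: partial symmetry}
A function $u$ on a radial domain is \emph{foliated Schwarz symmetric} with respect to $p\in\mathbb S^{N-1}$ if $u(x)\ge u(y)$ whenever $|x|=|y|$ and $x\cdot p\ge y\cdot p$. The next statement contains \cite[Theorem 1.8]{ST}, which in turn extends results of \cite{TavaresWeth,WangWillem}.

\begin{corollary}\label{cor:symmetry}
Let $\Omega$ be a bounded radial domain, and let $\kappa\Lambda<1$. Suppose that $\{1,\dots,d\}$ is the disjoint union of sets $P$ and $Q$, one of which may be empty, with $\beta_{ij}>0$ on $P^2\cup Q^2$ and $\beta_{ij}<0$ on $P\times Q$. Then for every nonnegative minimizer $\mf u$ for $c$ there is $p\in\mathbb S^{N-1}$ such that $u_j$ is foliated Schwarz symmetric with respect to $p$ if $j\in P$, and with respect to $-p$ if $j\in Q$.
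\end{corollary}

\subsection{Structure of the paper}
Section \ref{sec:existence} contains the whole proof of Theorems \ref{thm:main} and \ref{thm:relaxed}. Corollary \ref{cor:symmetry} is derived in Section \ref{sec:symmetry}, and Corollary \ref{cor:positive} in Section \ref{sec:positive}.

\section{Existence of nonnegative minimizers}\label{sec:existence}

We use three elementary facts.
\begin{itemize}
\item By definition,
\begin{equation}\label{identity}
4J(\mf u)=\|\mf u\|^2+\sum_{h=1}^mG_h(\mf u).
\end{equation}
\item Since $\int_\Omega u_i^2u_j^2\le|u_i|_4^2|u_j|_4^2\le S^{-2}\|u_i\|_i^2\|u_j\|_j^2$, we have on all of $\HH$
\begin{equation}\label{offdiag}
M_{hk}\le\kappa\,n_hn_k\qquad\text{for }h\ne k.
\end{equation}
\item Lagrange's rule: if $f,g_1,\dots,g_r$ are $C^1$ functionals and $\mf u$ is a local minimizer of $f$ on $\{g_1=\dots=g_r=0\}$, then $f'(\mf u),g_1'(\mf u),\dots,g_r'(\mf u)$ are linearly dependent. This form needs no regularity of the constraint set. Indeed, if the differentials were independent, the inverse function theorem in $\R^{r+1}$ would show that $(f,g_1,\dots,g_r)$ maps every neighbourhood of $\mf u$ onto a neighbourhood of $(f(\mf u),0,\dots,0)$.
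\end{itemize}

The first lemma is the direct method, with a lower bound on each group of the kind used in \cite{Soave,ST}.

\begin{lemma}\label{lem:achieved}
If $\kappa\Lambda<1$, then $\Lambda$ is achieved.
\end{lemma}

\begin{proof}
A minimizing sequence is bounded, so a subsequence converges to some $\mf u$ weakly in $\HH$ and strongly in $L^4$. The terms $M_{hk}$ converge and each $n_h$ is weakly lower semicontinuous. Hence $\|\mf u\|^2\le\Lambda$ and $G_h(\mf u)\le0$ for every $h$.

It remains to see that no group vanishes. Let $\bar\beta:=\max_{i,j}\beta_{ij}>0$. For $\mf v\in\Nt$, the H\"older and Sobolev inequalities and \eqref{offdiag} give
\[
n_h(\mf v)\le M_{hh}(\mf v)+\sum_{k\ne h}M_{hk}(\mf v)\le n_h(\mf v)\Big(\frac{\bar\beta}{S}\sum_{i\in I_h}|v_i|_4^2+\kappa\|\mf v\|^2\Big).
\]
Dividing by $n_h(\mf v)$ and passing to the limit along the subsequence, we find $\bar\beta S^{-1}\sum_{i\in I_h}|u_i|_4^2\ge1-\kappa\Lambda>0$. Thus $\mf u\in\Nt$.
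\end{proof}

By \eqref{identity}, the Lagrangian of the relaxed problem is a multiple of $J$ as soon as all its multipliers are equal. To prove that they are, we look at the smallest one, as in the discrete maximum principle.

\begin{lemma}\label{lem:multipliers}
If $\kappa\Lambda<1$ and $\mf u\in\Nt$ achieves $\Lambda$, then $J'(\mf u)=0$. In particular $\mf u\in\Ncal$.
\end{lemma}

\begin{proof}
Below, $n_h$, $M_{hk}$ and $G_h$ are evaluated at $\mf u$, so that $\sum_hn_h=\Lambda>0$. Strict inequalities persist near $\mf u$. Hence $\mf u$ is a local minimizer of $\|\cdot\|^2$ on the common zero set of those constraints which vanish at $\mf u$. Apply Lagrange's rule, and give the other constraints the multiplier $0$. We obtain real numbers $\gamma_0,\dots,\gamma_m$, not all zero, such that $\gamma_kG_k=0$ for $k=1,\dots,m$ and $\mf u$ is a critical point of
\[
L(\mf v):=\gamma_0\|\mf v\|^2+\sum_{k=1}^m\gamma_kG_k(\mf v).
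\]
Multiply the $h$-th group of $\mf u$ by $\sqrt t$ and differentiate at $t=1$. The derivative of the squared norm is $n_h$, that of the $h$-th constraint is $G_h-M_{hh}$, and that of the $k$-th constraint is $-M_{hk}$ for $k\ne h$. Therefore
\begin{equation}\label{two}
\gamma_0n_h=\sum_{k=1}^m\gamma_kM_{hk}
\qquad\text{and}\qquad
\gamma_hn_h=\sum_{k=1}^m\gamma_hM_{hk}
\qquad(h=1,\dots,m),
\end{equation}
the second identity being just $\gamma_hG_h=0$. Summed over $h$, the two right-hand sides agree by symmetry, and so $\gamma_0\Lambda=\sum_{k=1}^m\gamma_kn_k$.

Now choose $h$ with $\gamma_h=\min\{\gamma_1,\dots,\gamma_m\}$. Then
\[
D:=\sum_{k=1}^m(\gamma_k-\gamma_h)n_k=(\gamma_0-\gamma_h)\Lambda
\]
is a sum of nonnegative terms. Subtracting the identities \eqref{two} and using \eqref{offdiag}, we get
\[
\frac{n_hD}{\Lambda}=(\gamma_0-\gamma_h)n_h=\sum_{k\ne h}(\gamma_k-\gamma_h)M_{hk}\le\kappa\,n_hD.
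\]
Since $\kappa\Lambda<1$, this forces $D=0$, that is, $\gamma_0=\gamma_1=\dots=\gamma_m$. The common value is not zero, and $L=4\gamma_0J$ by \eqref{identity}. Hence $J'(\mf u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relaxed}]
We have $\Ncal\subset\Nt$, and $4J=\|\cdot\|^2$ on $\Ncal$ by \eqref{identity}. By the two lemmas, $\Nt$ has elements of least norm, and all of them lie in $\Ncal$ and are critical points of $J$. So $4c=\Lambda$, the two problems have the same minimizers, and these solve \eqref{system}. (When $\Omega=\R^N$, the gradient of $J$ in $H^1(\R^N;\R^d)$ at a radial function is radial, so radial test functions suffice.)

If $\mf u$ is a minimizer, so is $(|u_1|,\dots,|u_d|)$. Both therefore solve \eqref{system}, and are of class $C^2$ in $\Omega$ by interior elliptic regularity. By the strong maximum principle each $|u_i|$ is either zero or positive throughout $\Omega$. In the latter case the continuous function $u_i$ has constant sign.
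\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite{Soave,ST}, we test with segregated functions. Fix nonzero $\varphi_1,\dots,\varphi_d\in X$ with disjoint supports, and set
\begin{equation}\label{test}
w_i:=\frac{\|\varphi_i\|_i}{\sqrt{\beta_{ii}}\,|\varphi_i|_4^2}\,\varphi_i,\qquad K:=\frac{S^2}{\|\mf w\|^2}.
\end{equation}
Then $\|w_i\|_i^2=\beta_{ii}|w_i|_4^4$ and $w_iw_j\equiv0$ for $i\ne j$. Thus $\mf w\in\Ncal$, whatever the partition and the off-diagonal couplings. If $\beta_{ij}<K$ on $\Kcal_2$, then $\kappa\Lambda\le\kappa\|\mf w\|^2<1$, and Theorem \ref{thm:relaxed} applies.
\end{proof}

\begin{remark}
From an upper bound $c\le\bar C$, Soave and Tavares obtain the threshold $S^2/(16\bar C)$ \cite[Remark 2.6]{ST}. Since $\Lambda\le4c$ always holds, Theorem \ref{thm:relaxed} turns the same bound into the threshold $S^2/(4\bar C)$. If all $\beta_{ij}\ge0$, then $\mf w\in\Nt$ even when the supports overlap, and optimizing each $\varphi_i$ gives $\Lambda\le\sum_iS_i^2/\beta_{ii}$. One may then take $K=S^2/\sum_i(S_i^2/\beta_{ii})$, which is twice the constant of \cite[Remark 2.7]{ST}.
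\end{remark}

\begin{remark}\label{rem:sharp}
Let $d=m=2$, $\lambda_1=\lambda_2$, $\beta_{11}<\beta_{22}$ and $\beta:=\beta_{12}\ge0$. Let $U$ achieve $S$, normalized so that $\|U\|_1^2=|U|_4^4=S^2$. If $t_1,t_2>0$ satisfy
\[
\beta_{11}t_1+\beta t_2\ge1,\qquad \beta t_1+\beta_{22}t_2\ge1,
\]
then $(\sqrt{t_1}U,\sqrt{t_2}U)\in\Nt$, whence $\kappa\Lambda\le\beta(t_1+t_2)$. For $\beta<\beta_{11}$ we can have equality in both conditions, and the first gives $\kappa\Lambda<1$. For $\beta=\beta_{11}$, the choice $t_1=t_2=1/(2\beta)$ gives $\kappa\Lambda\le1$. But in this case there is no positive solution \cite{BartschWang,Sirakov}: testing each equation with the other component and subtracting yields $(\beta_{22}-\beta)\int_\Omega u_1u_2^3=0$. So Theorem \ref{thm:relaxed} covers here every $\beta$ below the first value for which its conclusion fails.
\end{remark}

\section{Partial symmetry of nonnegative minimizers}\label{sec:symmetry}

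Let $H$ be an open half-space with $0\in\partial H$, and let $\sigma$ be the reflection in $\partial H$. The \emph{polarization} $u_H$ of a nonnegative $u\in H^1_0(\Omega)$ equals $\max\{u,u\circ\sigma\}$ in $\Omega\cap H$ and $\min\{u,u\circ\sigma\}$ in $\Omega\setminus H$. It belongs to $H^1_0(\Omega)$, and has the same Dirichlet integral and the same $L^q$ norms as $u$ \cite[Lemma 3.1]{Weth}. The rearrangement inequality on each pair $\{x,\sigma x\}$ gives, for nonnegative $u$ and $v$,
\begin{equation}\label{rearr}
\int_\Omega u_H^2v_{-H}^2\le\int_\Omega u^2v^2\le\int_\Omega u_H^2v_H^2.
\end{equation}
Most of the proof in \cite[Section 3]{ST} serves to show that a polarized minimizer lies in $\Ncal$. This is now immediate. The rest is the maximum principle argument of \cite{BWW,ST,TavaresWeth}, which we include for completeness.

\begin{proof}[Proof of Corollary \ref{cor:symmetry}]
Choose $i$ with $u_i>0$. Exchanging $P$ and $Q$ if necessary, we may suppose $i\in P$. Let $x_0\ne0$ maximize $u_i$ on a sphere centred at $0$ and contained in $\Omega$, and put $p:=x_0/|x_0|$. Given $H\ni p$, define $v_j:=(u_j)_H$ for $j\in P$ and $v_j:=(u_j)_{-H}$ for $j\in Q$. Then $n_h(\mf v)=n_h(\mf u)$, and $M_{hk}(\mf v)\ge M_{hk}(\mf u)$ by \eqref{rearr}. So $\mf v$ is an element of least norm in $\Nt$, and it solves \eqref{system} by Theorem \ref{thm:relaxed}.

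In the connected set $\Omega\cap H$, the function $z:=v_i-u_i$ is nonnegative, vanishes at $x_0$, and satisfies
\[
-\Delta z+\Big(\lambda_i-\sum_{j=1}^d\beta_{ij}u_j^2\Big)z=v_i\sum_{j=1}^d\beta_{ij}(v_j^2-u_j^2),
\]
where each term on the right is nonnegative. By the strong maximum principle $z\equiv0$, so each of these terms vanishes, and $\mf v=\mf u$ in $\Omega\cap H$.

Now let $x,y\in\Omega$ with $|x|=|y|$ and $x\cdot p>y\cdot p$. The half-space $H=\{\xi:\xi\cdot(x-y)>0\}$ contains $p$ and $x$, and $\sigma x=y$. Hence $u_j(x)\ge u_j(y)$ for $j\in P$, and $u_j(x)\le u_j(y)$ for $j\in Q$. The case $x\cdot p=y\cdot p$ follows by continuity.
\end{proof}

\section{Existence of least energy positive solutions}\label{sec:positive}

We perturb in the same direction as \cite[Section 4]{ST}, but need no second variation on $\Ncal$.

\begin{proof}[Proof of Corollary \ref{cor:positive}]
Let $\mf u$ be a nonnegative minimizer, and suppose that $u_l\equiv0$ for some $l\in I_h$. Choose $i\in I_h$ with $u_i\not\equiv0$. For $0<s<1$ let $v_l:=\sqrt s\,u_i$, $v_i:=\sqrt{1-s}\,u_i$, and $v_j:=u_j$ for $j\ne i,l$. Since $\lambda_l=\lambda_i$ and $\beta_{lj}=\beta_{ij}$ for $j\ne i,l$, every $n_k$ is unchanged, and so is every entry of the matrix $M$ except
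\[
M_{hh}(\mf v)=M_{hh}(\mf u)+2s(\beta_h-\beta_{ii})|u_i|_4^4+O(s^2).
\]
For small $s$ we thus have $\mf v\in\Nt\setminus\Ncal$ and $\|\mf v\|^2=\Lambda$, contradicting Theorem \ref{thm:relaxed}. So all the components of $\mf u$ are positive. It has least energy because every positive solution in $\HH$ belongs to $\Ncal$.
\end{proof}

\end{document}
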